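\documentclass[12pt, leqno]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\newcommand{\ol}{\overline}
\newcommand{\wh}{\widehat}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
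\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\claim}[2]{\medskip\noindent{\bf claim #1.} #2\par\medskip}

\begin{document}
\title{On the freeness of the Tannaka group of overconvergent isocrystals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the Tannaka group of overconvergent isocrystals at the generic point of a curve over an algebraically closed field $k$ of characteristic $p>0$, with no Frobenius structure and no bound on wild ramification. When the exponents range over a sufficiently large group of non-Liouville numbers, it is the free pro-algebraic group on $|k|$ generators. This is a $p$-adic analogue of the Riemann existence theorem, and it extends the theorem of Harbater and Pop from finite to arbitrary monodromy. For $k=\ol{\F}_p$, we deduce that this category is equivalent to a category of complex regular singular connections, and that Abe's crystalline companions extend to a tensor equivalence with the category of all $\ell$-adic local systems at the generic point.
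\end{abstract}

\tableofcontents

\section*{Introduction}

Let $k$ be an algebraically closed field of characteristic $p>0$, let $X$ be a proper smooth connected curve over $k$ with function field $F$, and let $\ol K$ be an algebraic closure of $W(k)[1/p]$. The overconvergent isocrystals on dense open subsets of $X$ form a Tannakian category over $\ol K$. Our aim is to compute the Tannaka group of the part of this category which is cut out by a non-Liouville condition on the exponents.

We begin with the picture in characteristic $0$. Deligne's theory \cite{deligne} has two halves. The first is the canonical logarithmic extension of a regular singular connection. The second, which rests on the first, says what these connections are: they are the representations of the fundamental group. On an affine curve this group is free. At the generic point, the corresponding statement is that the Tannaka group of regular singular differential modules over $\C(x)$ is a free pro-algebraic group (Wibmer \cite{wibmer2}). The same is true if irregular singularities are allowed. This was conjectured by Matzat and proved in \cite{bhhw}, \cite{fw}.

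In the $p$-adic situation, the first half is due to Kedlaya \cite{kedlayaI} for unipotent monodromy and to Shiho \cite{shiho} for exponents with non-Liouville differences. The second half is known for two kinds of objects. Isocrystals which become trivial on a finite cover are the representations of the absolute Galois group of $F$, and this is a free profinite group of rank $|k|$ by Harbater \cite{harbater} and Pop \cite{pop}. Over a finite field, irreducible isocrystals with Frobenius structure correspond to $\ell$-adic sheaves by Abe \cite{abe}, and Drinfeld \cite{drinfeld} turned this correspondence into an isomorphism of pro-semisimple groups. Without a Frobenius structure there are no traces to compare. Lifting to characteristic $0$ does not settle the matter either, because convergence is a transcendental condition on a connection (see \cite{ay}).

Now we state the main result. Fix a $\Q$-subspace $\Lambda$ of $\Q_p$ which contains $\Q$ and consists of $p$-adically non-Liouville numbers. Let $\cC(F)$ be the category of overconvergent isocrystals on dense open subsets of $X$ which, after a finite separable extension of $F$, extend logarithmically with exponents in $\Lambda$ (Definition \ref{defC}). Assume
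\[
|k|\cdot\dim_{\Q}(\Lambda/\Q)=|\ol K|. \tag{$*$}
\]
For example, one can take $|k|=|\C|$ and let $\Lambda$ be the set of algebraic numbers in $\Q_p$. A suitable $\Lambda$ also exists for $k=\ol{\F}_p$ (Remark \ref{lambda}). Then {\it the Tannaka group of $\cC(F)$ is the free pro-algebraic group on $|k|$ generators} (Theorem \ref{main}). The irrational exponents admitted in \cite{shiho} are essential here, since the statement is false for $F=k(t)$ and $\Lambda=\Q$.

It follows that every linear algebraic group is the monodromy group of an overconvergent isocrystal, and that every algebraic embedding problem can be solved. For $k=\ol{\F}_p$ we obtain a Riemann--Hilbert equivalence between $\cC(F)$ and the complex regular singular connections on ${\mathbb P}^1$ with algebraic singular points. We also obtain a tensor equivalence between $\cC(F)$ and all $\ell$-adic local systems on dense open subsets of $X$, which extends Abe's correspondence (Corollaries \ref{cor1} and \ref{cor2}). These equivalences depend on choices, and they need not preserve the set of singular points of an object. We do not treat Liouville exponents or varieties of higher dimension.

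The strategy is to describe a pro-algebraic group by its group of components, its simple factors, its central torus and its unipotent radical, and to compute each of them. There are two main points. One is that a projective isocrystal comes from a linear one. This is not formal when $p$ divides the rank, because a $p$-th root of a convergent connection need not converge. We use the canonical extension and Frobenius descent to produce lifts whose radii of convergence tend to $1$ and which belong to a fixed finite set. The other is the construction of $|\ol K|$ simple factors of each kind. For this we realize a virtually pro-$p$ completion of a free product of finite groups as a Galois group with finite inertia groups.

In Section 1, we prove a criterion for freeness. In Section 2, we prove three key propositions, on finite monodromy, on lifting and on existence. In Section 3, we deduce the main theorem and its corollaries.

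\section*{Convention}
(1) \, We keep the notation $k,X,F,\Lambda$. We put $\Sigma:=\Lambda\cap\Z_p$, $W:=W(k)$ and $K_0:=W[1/p]$. The letter $K$ denotes a finite extension of $K_0$ in $\ol K$. Its residue field is $k$, and $\pi$ denotes a uniformizer. We fix an automorphism $\sigma$ of $\ol K$ extending the Frobenius of $K_0$. We put $\kappa:=|\ol K|=|k|^{\aleph_0}$. \\
(2) \, A pro-algebraic group is an affine group scheme over $\ol K$, and $\cG^\circ$ is the identity component of $\cG$. Representations are finite dimensional. A simple group $G$ is a connected, simply connected, almost simple group. A pinning identifies $\Aut(G)$ with $G^{\ad}\rtimes\Out(G)$. Every Tannakian category over $\ol K$ is neutral, by a theorem of Deligne (see \cite{coul}). \\
(3) \, We use the terminology of \cite{shiho} for isocrystals and that of \cite{kbook} for differential modules.

\section{Pro-algebraic groups and freeness}

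In this section, we characterize free pro-algebraic groups by a list of invariants. We fix an infinite cardinal $\nu\le\kappa$.

\begin{defn}[cf. \cite{wibmer1}]
Let $S$ be a set of cardinality $\nu$ and let $\langle S\rangle$ be the free group on $S$. The free pro-algebraic group on $\nu$ generators is the Tannaka group of the category of representations of $\langle S\rangle$ on which all but finitely many elements of $S$ act trivially.
\end{defn}

Let $\cG$ be a pro-algebraic group, let $\Gamma:=\cG/\cG^\circ$ and let $R$ be the maximal pro-reductive quotient of $\cG$. The quotient of $R^\circ$ by its center is a product $\prod_{i\in I}G_i^{\ad}$, where the $G_i$ are simple groups. We call the elements of $I$ the {\it simple factors} of $\cG$. The group $\Gamma$ permutes them with open stabilizers $\Gamma_i$. The {\it type} of $i$ is the triple $(\Gamma_i,G_i,\Gamma_i\to\Out(G_i))$, taken up to isomorphism of $G_i$. We denote the character group of $\cG^\circ$ by $X^*(\cG^\circ)$. It is a torsion-free discrete $\Gamma$-module. Note that a homomorphism from $\cG^\circ$ to an algebraic group extends to an open subgroup of $\cG$.

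\begin{defn}\label{adm}
We call $\cG$ $\nu$-admissible if it has at most $\kappa$ isomorphism classes of representations and satisfies the following conditions.
\begin{enumerate}
\item[$(1)$] $\Gamma$ is a free profinite group of rank $\nu$.
\item[$(2)$] Every homomorphism $\cG^\circ\to\PGL_n$ lifts to $\GL_n$, and $X^*(\cG^\circ)$ is divisible.
\item[$(3)$] For every open subgroup $\Gamma'\subseteq\Gamma$, every simple group $G$ and every continuous homomorphism $\theta:\Gamma'\to\Out(G)$, there are $\kappa$ simple factors of type $(\Gamma',G,\theta)$.
\item[$(4)$] Every irreducible discrete $\Q[\Gamma]$-module has multiplicity $\kappa$ in $X^*(\cG^\circ)$.
\item[$(5)$] The functor $H^1(\cG,-)$ is right exact, and $\dim H^1(\cG,V)=\nu$ for every irreducible $V$.
\end{enumerate}
\end{defn}

The bound on the number of representations gives the upper bounds in (3) and (4), so only the lower bounds have to be checked.

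Assume (2). Then
\begin{equation}\label{prod}
R^\circ=T\times\prod_{i\in I}G_i,
\end{equation}
where $T$ is the identity component of the center of $R^\circ$. Indeed, let $V$ be an irreducible representation of $G_i$. The map $\cG^\circ\to G_i^{\ad}\to\PGL(V)$ lifts to a representation of $\cG^\circ$, which is irreducible and so factors through $R^\circ$. Its pull-back along $\prod_jG_j\to R^\circ$ is $V$, because $\prod_jG_j$ has no characters. As $i$ and $V$ are arbitrary, $\prod_jG_j$ maps isomorphically onto the derived group of $R^\circ$. The restriction $X^*(\cG^\circ)\to X^*(T)$ is injective with torsion cokernel. Its source is divisible and its target is torsion-free, so it is bijective. This proves \eqref{prod}. For a $\Gamma$-stable subset $J\subseteq I$, we put $R_J:=R/(T\times\prod_{i\notin J}G_i)$.

\begin{prop}\label{unique}
Let $\cG,\cG'$ be $\nu$-admissible, and let $J,J'$ be stable sets of simple factors of cardinality less than $\kappa$. Then every isomorphism $R_J\cong R'_{J'}$ lifts to an isomorphism $\cG\cong\cG'$. In particular, taking $J=J'=\emptyset$, we have $\cG\cong\cG'$.
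\end{prop}

\begin{proof}
Choose a pinning of each $G_i$, and let $R_1\subseteq R$ be the subgroup which preserves this family of pinnings. It is an extension of $\Gamma$ by the center $Z$ of $R^\circ$. We first show that this extension splits.

By Zorn's lemma there is a minimal closed subgroup $H\subseteq R_1$ which maps onto $\Gamma$. Suppose $H\cap Z\ne1$. Take an algebraic quotient $\ol H$ of $H$ in which $H\cap Z$ has image $\ol Z\neq1$. The group $\ol H/\ol Z$ is a finite quotient of $\Gamma$, and some finite subgroup of $\ol H$ maps onto it \cite[5.11]{bs}. Since $\Gamma$ is free, the map $\Gamma\to\ol H/\ol Z$ lifts to $\ol H$. The locus where the two maps $H\to\ol H$ and $H\to\Gamma\to\ol H$ agree is a proper closed subgroup of $H$. It maps onto $\Gamma$, because $H\to\ol H\times_{\ol H/\ol Z}\Gamma$ is surjective. This contradicts minimality, so $H\cong\Gamma$.

Hence $R=R^\circ\rtimes\Gamma$, where $\Gamma$ preserves the pinnings. Put $R^J:=R/\prod_{i\in J}G_i$, so that $R=R_J\times_\Gamma R^J$. As a group over $\Gamma$, $R^J$ is determined by the $\Gamma$-module $X^*(T)$ and by the number of orbits of each type in $I-J$. All the multiplicities involved equal $\kappa$, by (3) and (4). So $R^J\cong R'^{J'}$ over the given isomorphism of component groups, and we obtain $R\cong R'$.

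Finally, $\cG=N\rtimes R$, where $N$ is the unipotent radical \cite{hm}, and $H^j(\cG,V)=(H^j(N,\ol K)\otimes V)^R$. By (5) and dimension shifting, $H^2(\cG,-)=0$. So $H^2(N,\ol K)=0$ and $N$ is a free pro-unipotent group \cite{lm}. An $R$-equivariant section of $\mathrm{Lie}\,N\to\mathrm{Lie}\,N^{\rm ab}$ then identifies $N$, equivariantly, with the free pro-unipotent group on the dual of $H^1(N,\ol K)$. By (5), every irreducible representation of $R$ has multiplicity $\nu$ in $H^1(N,\ol K)$. The same holds for $\cG'$, so the isomorphism $R\cong R'$ lifts.
\end{proof}

\begin{prop}\label{crit}
A pro-algebraic group is free on $\nu$ generators if and only if it is $\nu$-admissible.
\end{prop}

\begin{proof}
By Proposition \ref{unique}, it suffices to show that the free group $\cG$ on $S$ is $\nu$-admissible. The bound on the number of representations and (1) are clear. Condition (5) holds because $H^1(\cG,V)$ is the cokernel of $V\to V^{\oplus S}$, $v\mapsto(sv-v)_s$.

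Let $\Gamma'\subseteq\Gamma$ be open, with inverse image $\Delta'\subseteq\langle S\rangle$. Take a finite set $S_0\subseteq S$ such that all the conjugates of the elements of $S-S_0$ lie in $\Delta'$. Take representatives $t\in\langle S_0\rangle$ of $\Delta'\backslash\langle S\rangle$, including $t=1$. Then $\Delta'$ is the free product of $\Delta'\cap\langle S_0\rangle$ and the free group on the elements $tst^{-1}$ $(s\notin S_0)$. So the inverse image of $\Gamma'$ in $\cG$ is again a free pro-algebraic group, and (2) follows by lifting the images of the generators. If $\Gamma'$ is normal, $\Z[\Gamma/\Gamma']$ is a direct summand of $\Delta'^{\rm ab}$. As $\ol K^\times\otimes\Q$ has dimension $\kappa$, this gives (4).

For (3), enlarge $S_0$ so that $\theta$ kills all the $tst^{-1}$, and choose distinct $s_1,s_2\in S-S_0$. Define $\Delta'\to G^{\ad}\rtimes\Out(G)$ as follows. It is $\theta$ on $\Delta'\cap\langle S_0\rangle$, it sends $(s_1,s_2)$ to a pair generating a dense subgroup of $G^{\ad}$, and it sends the other $tst^{-1}$ to $1$. There are $\kappa$ such pairs up to $\Aut(G)$, and they give $\kappa$ simple factors fixed by $\Gamma'$. If one of these had a larger stabilizer, the homomorphism would extend to a subgroup containing some $t\neq1$. This is impossible, since it kills $ts_1t^{-1}$ and does not kill $s_1$.
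\end{proof}

\section{Finite monodromy, lifting and existence}

In this section, we define the category $\cC(F)$ and prove three key propositions. They give the conditions (1), (2) and (3) of Definition \ref{adm}, respectively. The assumption $(*)$ is not needed here.

Recall from \cite[3.9]{shiho} that an overconvergent isocrystal on a curve has $\Sigma$-unipotent monodromy if, on an annulus at each missing point, it is a successive extension of connections $d+\alpha\,dt/t$ with $\alpha\in\Sigma$. This property is stable under extensions, duals, tensor products and pull-backs. It is stable under subquotients by \cite[1.17]{shiho}.

\begin{defn}\label{defC}
Consider the inductive limit, over the dense open subsets $U\subseteq X$ and the fields $K$, of the categories of overconvergent isocrystals on $U/K$. We denote by $\cC(F)$ the full subcategory of objects which acquire $\Sigma$-unipotent monodromy after a finite separable extension of $F$. We denote its Tannaka group by $\cG_F$.
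\end{defn}

Let $\cE=\cE_{F,K}$ be the inductive limit over $U$ of the Monsky--Washnitzer algebras of $U$ over $K$. It is a henselian discretely valued field with uniformizer $\pi$ and residue field $F$. Objects of $\cC(F)$ defined over $K$ form a full subcategory of the differential modules over $\cE$. For such a module $V$, let $r(V)\le1$ be its generic radius of convergence. We have $r(V\otimes V')\ge\min(r(V),r(V'))$ and $r(V^\vee)=r(V)$, and $r(V)=1$ if $V$ is an isocrystal.

Finite separable extensions $F'/F$ correspond to finite unramified extensions of $\cE$, which are algebras in $\cC(F)$. This gives a surjection from $\cG_F$ to the absolute Galois group $\Gamma_F$. The inverse image of $\Gamma_{F'}$ is $\cG_{F'}$, since $\cC(F')$ is the category of modules over the corresponding algebra. For isocrystals with Frobenius structure, the first key proposition is due to Crew \cite{crew}.

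\begin{prop}[finite monodromy]\label{finite}
We have $\cG_F/\cG_F^\circ=\Gamma_F$.
\end{prop}

\begin{proof}
The algebra of functions on a finite quotient of $\cG_F$ corresponds to a finite \'etale $\cE$-algebra $B$ with $r(B)=1$. We have to show that each field factor $\cE'$ of $B$ is unramified over $\cE$ after enlarging $K$. By Epp's theorem \cite{epp}, we may assume that $\pi$ is a uniformizer of $\cE'$.

Let $t\in\cE$ lift a separating element of $F/k$ and put $\partial:=d/dt$. Since $r(\cE')=1$, the map $b\mapsto\sum_j\partial^j(b)z^j/j!$ is a ring homomorphism from $\cE'$ to the analytic functions on the open unit disc. It sends the valuation ring of $\cE$ to functions bounded by $1$. By integrality, it does the same for the valuation ring of $\cE'$. So $\partial$ preserves this ring, and induces a derivation of the residue field $F'$ with $\partial t=1$. Hence $t$ is a separating element of $F'/k$, and $F'/F$ is separable.
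\end{proof}

Next we turn to lifting. Let $Y$ be a proper smooth lift of $X$ over $W$, let $D$ be a non-empty union of disjoint sections, and put $U:=Y-D$. Let $\mathrm{Reg}(K)$ be the category of regular singular algebraic connections $V$ on $U_K$ with exponents in $\Lambda$ and with $r(V)=1$. We use the canonical extension in the following form.

\begin{lem}\label{canon}
Restriction is a tensor equivalence from $\mathrm{Reg}(K)$ to the category of overconvergent isocrystals on $U_k/K$ with $\Sigma$-unipotent monodromy. The $\sigma$-linear Frobenius pull-back $\Phi$ induces an equivalence $\mathrm{Reg}(K)\to\mathrm{Reg}(\sigma K)$.
\end{lem}

\begin{proof}
Fix a section $\tau$ of $\Lambda\to\Lambda/\Z$. By \cite[II 5.4]{deligne} and GAGA, $\mathrm{Reg}(K)$ is the category of log-$\nabla$-modules on $Y_K$ with exponents in the image of $\tau$ and with $r=1$. The condition $r=1$ means that the log-$\nabla$-module is convergent (\cite[6.3.4]{kedlayaI}, \cite[3.1.6]{ay}). It implies that $|\binom{\alpha}{j}|$ grows subexponentially in $j$ for each exponent $\alpha$, so that $\alpha\in\Z_p$. Thus the first assertion is \cite[3.16]{shiho}.

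The functor $\Phi$ is an equivalence on overconvergent isocrystals \cite{lazda}. Since $\Sigma=\Z+p\Sigma$, a $\Sigma$-unipotent module on an annulus has the form $d+M\,dt/t$, where $M$ is constant with eigenvalues in $p\Sigma$ \cite[1.15]{shiho}. Its Frobenius antecedent, which is unique \cite[\S10.4]{kbook}, is $d+p^{-1}M\,dt/t$. This is again $\Sigma$-unipotent, which proves the second assertion.
\end{proof}

The second key proposition is an analogue of Tate's theorem on the lifting of projective Galois representations.

\begin{prop}[lifting]\label{lifting}
Every homomorphism $\cG_F^\circ\to\PGL_n$ lifts to $\GL_n$, and $X^*(\cG_F^\circ)$ is divisible.
\end{prop}

\begin{proof}
We may replace $F$ by a finite separable extension. By Proposition \ref{finite} and Lemma \ref{canon}, it suffices to prove the following two assertions, for any $D$ and $n$.
\begin{enumerate}
\item[(a)] Every Azumaya algebra $\cA$ of degree $n$ in $\mathrm{Reg}(K)$ has the form $\End(V)$ with $V\in\mathrm{Reg}(\ol K)$.
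\item[(b)] For every $N\in\mathrm{Reg}(K)$ of rank one, there are $a\ge1$ and $L\in\mathrm{Reg}(\ol K)$ with $L^{\otimes an}\cong N^{\otimes a}$.
\end{enumerate}
By a {\it crystal} over $O_K$ we mean a vector bundle on $Y_{O_K}$ with a connection which has log poles along $D$ and nilpotent $p$-curvature modulo $\pi$. It is a log crystal on $(Y_k,D_k)/W$ with an action of $O_K$ \cite[6.2]{kato}. So $\Phi$ acts on crystals, compatibly with Lemma \ref{canon}. A crystal $\cV$ restricts to a regular singular connection on $U_K$. It satisfies $r(\cV)\ge p^{-1/(p-1)}$, and hence
\begin{equation}\label{rad}
r(\Phi^m\cV)\ge p^{-1/(p^m(p-1))}.
\end{equation}

\claim{1}{There is an integer $e$, depending only on $(Y,D)$, $n$ and $[K:K_0]$, with the following property. For every $\cA$ as in (a), there are a field $K'\supseteq K$ with $[K':K_0]\le e$ and a crystal $\cV$ over $O_{K'}$ with $\End(\cV)\cong\cA$ on $U_{K'}$.}

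In the proof of this claim we freely make extensions of $K$ of bounded degree.

Since $H^2(U_{\ol K},\mu_n)=0$ and $K$ has cohomological dimension at most one, we have $H^2(U_K,\mu_n)=H^1(K,H^1(U_{\ol K},\mu_n))$. A class in this group is killed by an extension of degree at most $|H^1(U_{\ol K},\mu_n)|$. So we may assume that the $\PGL_n$-torsor of $\cA$ lifts to $\SL_n$. The connection then lifts uniquely, and we get $\cA=\End(V)$ with $\det V$ trivial. As $V^{\otimes n}$ embeds in $\cA^{\otimes n}$, the connection $V$ is regular singular with exponents in $\Lambda$.

On the generic open unit disc $\cA$ is trivial. So there $V\cong L^{\oplus n}$ with $L^{\otimes n}$ trivial. On a fixed closed subdisc, $L$ has the form $d+n^{-1}du/u$ with $u$ a unit and $u(0)=1$. The binomial series for $u^{-1/n}$ gives $r(V)\ge r_0$, where $r_0>0$ depends only on $n$ and $p$. By the cyclic vector theorem and \cite[6.5.3]{kbook}, $V$ has a basis over the completion $\wh\cE$ in which the matrix of $\partial=d/dt$ is bounded in terms of $n$ and $p$. Pull-back by the Frobenius lift $t\mapsto t^p$ multiplies the norm of this matrix by $|p|$. So after $c$ pull-backs the norm is less than $1$, where $c$ depends only on $n$ and $p$.

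Apply the last two paragraphs to $\Phi^{-c}\cA$ as well as to $\cA$. We find that $\cA\otimes\wh\cE$ contains a maximal order which is stable under $\partial$, and on which the connection is trivial modulo $\pi$. This order is the endomorphism ring of a lattice in $V\otimes\wh\cE$. This lattice and a logarithmic extension of $V$ to $Y_K$ define a reflexive sheaf $\cV$ on the regular surface $Y_{O_K}$. It is locally free. The connection of $\cA$ extends to a log connection on $\End(\cV)$, because it does so in codimension one.

Locally this connection comes from a log connection on $\cV$, since derivations of a matrix algebra are inner. The choices form a torsor under $\Omega^1(\log D)$. It is trivial because $D\ne\emptyset$, so we may choose a global one. Its $p$-curvature modulo $\pi$ is scalar, that is, a log differential form on the Frobenius twist $Y_k^{(p)}$. Adding a global log form $\omega$ to the connection changes the $p$-curvature by $\ol\omega^{(p)}-C\ol\omega$, where $C$ is the Cartier operator. In coordinates this map is $x\mapsto x^{(p)}-Mx$ for a square matrix $M$, so it is surjective. Hence we can make the $p$-curvature vanish modulo $\pi$. This proves claim 1.

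\claim{2}{Given $n$ and $e$, there are an integer $a\geq 1$ and a sequence $r_m\to1$ with the following property. If $[K:K_0]\le e$, $N$ is a crystal of rank one over $O_K$ and $m$ is large (independently of $N$), there is a connection $L$ of rank one on $U_{\ol K}$ with $L^{\otimes an}\cong(\Phi^mN)^{\otimes a}$ and $r(L)\ge r_m$.}

Twisting by a divisor supported on $D$, we may assume $\deg N=0$. Choose a line bundle on $Y$ whose $pn$-th power is isomorphic to $N$ modulo $\pi$, and give it any log connection. Its $p$-th power $L_1$ is a crystal. Put $M:=N\otimes L_1^{\otimes-n}$. Modulo $\pi$ it has the form $(\cO,d+\omega)$, so $M^{\otimes p}$ is trivial modulo $\pi$. If a line bundle with connection is trivial modulo $\pi^j$ with $j\ge1$, then its $p$-th power is trivial modulo $\pi^{j+1}$, as one sees on cocycles. So, for $a:=p^{2e}$, the crystal $M^{\otimes a}$ is trivial modulo $p^2$.

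Let $H$ be the first log crystalline cohomology of $(Y_k,D_k)/W$. The exponential map on the crystalline structure sheaf gives a homomorphism $\exp$ from $p^2H\otimes O_K$ onto the group of crystals of rank one which are trivial modulo $p^2$. It commutes with $\Phi$. Write $M^{\otimes a}=\exp(\eta)$. We have $H=H_0\oplus H_+$, where $H_0=H^1_{\text{\'et}}(Y_k,\Z_p)\otimes W$ and $\Phi$ is topologically nilpotent on $H_+$. Accordingly $\Phi^m\eta=\eta_0+\eta_+$. Here $\eta_+$ is divisible by $p^{c_m}$, where $c_m\to\infty$ is independent of $N$.

For large $m$, put $L_2:=\exp(\eta_+/an)$. Its connection form tends to $0$ uniformly as $m\to\infty$, so $r(L_2)\to1$ uniformly. The crystal $\exp(\eta_0)$ is attached to a continuous character of the maximal abelian pro-$p$ quotient of $\pi_1(Y_k)$. This quotient is a free $\Z_p$-module of finite rank, so the character has an $an$-th root with values in $\ol K^\times$. The root defines a convergent isocrystal $L_3$ on $Y_k$. Then $L:=\Phi^mL_1\otimes L_2\otimes L_3$ has the required properties, by \eqref{rad}. This proves claim 2.

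Now we prove (a). The algebra $\Phi^{-m}\cA$ is defined over $\sigma^{-m}K$, whose degree does not depend on $m$. Let $\cV_m$ be the crystal given by claim 1 for this algebra, and let $L_m$ be given by claim 2 for $\det\cV_m$. Put $V_m:=\Phi^m\cV_m\otimes L_m^{-1}$ on $U_{\ol K}$. Then
\[
\End(V_m)\cong\cA,\qquad(\det V_m)^{\otimes a}\ \text{is trivial},\qquad r(V_m)\to1.
\]
Two connections with the first two properties differ by a connection of rank one whose $an$-th power is trivial. There are only finitely many of these, since $H^1(U_{\ol K},\mu_{an})$ is finite. So some $V$ is isomorphic to $V_m$ for infinitely many $m$, and therefore $r(V)=1$. As $V^{\otimes an}$ embeds in $\cA^{\otimes an}$, we have $V\in\mathrm{Reg}(\ol K)$.

The proof of (b) is similar. A logarithmic extension of $\Phi^{-m}N$ extends to a line bundle on the integral model of $Y$. It is a crystal, because its rank is one and its radius is $1$. By claim 2, $N^{\otimes a}$ has $an$-th roots whose radii tend to $1$. There are finitely many such roots, so one of them has radius $1$.
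\end{proof}

The proof of the third key proposition combines two methods from Galois theory. These are formal patching, as in \cite{harbater} and \cite{pop}, and the solution of $p$-embedding problems with local conditions, as in \cite{harbater2}.

\begin{prop}[existence]\label{exist}
Let $F'/F$ be a finite separable extension, let $G$ be a simple group and let $\theta:\Gamma_{F'}\to\Out(G)$ be a continuous homomorphism. Then $\cG_F$ has at least $\kappa$ simple factors of type $(\Gamma_{F'},G,\theta)$.
\end{prop}

\begin{proof}
Let $X'$ be the curve with function field $F'$, let $A$ be the image of $\theta$, and let $X_A\to X'$ be the corresponding $A$-cover. We regard $G$ as a split group over $\Z$. Fix a prime $l\ne p$ and an element $g\in G^{\ad}(W)$ of order $l$ in the split maximal torus.

The conjugates of $g$ generate $G^{\ad}$. So, for large $s$, a general $s$-tuple of conjugates acts irreducibly on $\mathrm{Lie}\,G$, and the product map from such tuples to $G^{\ad}$ is dominant. Take $h_1,\dots,h_s\in G^{\ad}(W)$, congruent to $1$ modulo $p$, whose local coordinates are algebraically independent over $\Q$. Put $g_j:=h_jgh_j^{-1}$. Then the trace of $g_1\cdots g_s$ on $\mathrm{Lie}\,G$ is transcendental. So the $g_j$ generate an infinite group which acts irreducibly on $\mathrm{Lie}\,G$, and this group is Zariski dense in $G^{\ad}$. As $K_0$ has transcendence degree $\kappa$, we can find $\kappa$ such tuples with pairwise distinct traces.

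Let $\Delta$ be the free product of $A$ and $s$ copies of $\Z/l$. Each tuple defines a homomorphism $\rho:\Delta\to G^{\ad}(W)\rtimes A$. All of them have the same reduction modulo $p$, and this reduction has finite image. Let $\Delta_1$ be its kernel, let $P$ be the pro-$p$ completion of $\Delta_1$, and let $\wh\Delta$ be the resulting extension of $\Delta/\Delta_1$ by $P$. Every $\rho$ extends continuously to $\wh\Delta$. Let $Q$ be the quotient of $\wh\Delta$ by the Frattini subgroup of $P$. It is finite, and it maps onto $A$.

\claim{1}{There is a connected $Q$-cover $Z\to X'$ with quotient $X_A$ such that the following hold.
\begin{enumerate}
\item[(i)] \'Etale locally at each branch point of $X_A\to X'$, the cover $Z$ is induced from $X_A$ along $A\subseteq Q$.
\item[(ii)] There are $2s$ other branch points. Their inertia groups are conjugate to the images of the factors $\Z/l$. Their images in $X$ are distinct and are not branch points of $X_A\to X$.
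\end{enumerate}}

Choose $x_1,\dots,x_s\in X'(k)$ whose images in $X$ are distinct and are not branch points of $X_A\to X$. Blow up $X'\times\mathrm{Spec}\,k[[u]]$ at the points $(x_j,0)$. For each exceptional line, choose two sections which meet it at distinct points outside $X'$.

We define a $Q$-cover of the special fiber. Over $X'$ it is induced from $X_A$. Over the $j$-th line it is induced, along the $j$-th factor $\Z/l$, from the Kummer cover branched at the two marked points. Both covers are \'etale over the node, and we glue them there by identifying a point of $X_A$ with a point of the Kummer cover. The result is reduced, and it is connected because the free factors generate $Q$.

Lift this cover to the formal completion. We use the constant lift near the branch points of $X_A\to X'$, the Kummer lift near the sections, and the unique \'etale lift elsewhere. By Grothendieck's existence theorem we get a cover of $X'_{k((u))}$. It is geometrically connected, and it has the stated properties. These properties spread out over a finitely generated $k$-subalgebra of $k((u))$. Specializing at a general $k$-point proves claim 1.

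Let $j:U\to X'$ be the complement of the branch locus of $Z$.

\claim{2}{The map $\pi_1(U)\to Q$ lifts to a surjection $\pi_1(U)\to\wh\Delta$ under which all the inertia groups have finite image.}

By (i) and (ii), for each $x\notin U$ the local homomorphism to $Q$ lifts to a homomorphism $s_x$ whose image lies in a conjugate of one of the finite free factors. Write $\wh\Delta=\varprojlim Q_m$, where $Q_0=Q$ and the kernel $M_m$ of $Q_{m+1}\to Q_m$ is an elementary abelian $p$-group. Suppose we have a $Q_m$-torsor on $U$, together with isomorphisms to the torsors defined by the $s_x$ on the punctured henselizations. The lifts of these data to $Q_{m+1}$ form a gerbe on $X'_{\text{\'et}}$, banded by $j_!M_m$, where $M_m$ is twisted by the given torsor. A curve over $k$ has $p$-cohomological dimension at most one \cite[X 5.2]{sga4}. So $H^2(X',j_!M_m)=0$ and a lift exists. In the limit we get a homomorphism to $\wh\Delta$ which is conjugate to $s_x$ at each $x$. It is surjective by the Frattini property. This proves claim 2.

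Let $V$ be a representation of $G^{\ad}\rtimes A$ defined over $K$. Through $\rho$ it becomes a continuous representation of $\pi_1(U)$. By claim 2 it is everywhere unramified on a finite Galois cover of $X'$. There it defines a convergent isocrystal, which descends to an object $E(V)$ of $\cC(F')$. Let $\widetilde\cE$ be the completed maximal unramified extension of $\cE_{F',K}$. By construction, we have a Galois equivariant horizontal isomorphism
\[
E(V)\otimes\widetilde\cE\cong V\otimes_K\widetilde\cE.
\]
The field of constants of $\widetilde\cE$ is $K$, because an element of the separable closure of $F'$ killed by all the Hasse derivatives lies in $k$. So every subobject of $E(V)$ comes from a Galois stable subspace of $V$. By density this subspace is a subrepresentation. Applying this to graphs, we see that the tensor functor $E$ is also fully faithful. Hence $E$ defines a surjection $\cG_{F'}\to G^{\ad}\rtimes A$ lifting $\theta$, and so a simple factor $i$ fixed by $\Gamma_{F'}$.

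This surjection is the action of $\cG_{F'}$ on $G_i$ by conjugation. So $i$ determines $\rho$ up to conjugation by $\Aut(G)$. As the traces above are distinct, we obtain $\kappa$ different factors.

It remains to see that the stabilizer of $i$ is exactly $\Gamma_{F'}$. Otherwise $E(\mathrm{Lie}\,G)$ descends to a curve $X''$ with $X'\to X''\to X$ and $\deg(X'/X'')>1$. Let $x$ be one of the points in (ii). The map $X'\to X''$ is \'etale along the fiber through $x$, so this fiber contains a second point $x'$. By (ii), $x'$ lies in $U$. Thus the local monodromy is trivial at $x'$ and has order $l$ at $x$. This is a contradiction.
\end{proof}

\section{The Tannaka group of isocrystals and Riemann--Hilbert equivalences}

In this section, we prove the main theorem and compare $\cC(F)$ with complex and $\ell$-adic local systems.

\begin{thm}\label{main}
Let $F$ be a function field of one variable over an algebraically closed field $k$ of characteristic $p>0$. Let $\Lambda\subseteq\Q_p$ be a $\Q$-subspace which contains $\Q$, consists of $p$-adically non-Liouville numbers, and satisfies $|k|\cdot\dim_\Q(\Lambda/\Q)=|\ol K|$. Then $\cG_F$ is the free pro-algebraic group on $|k|$ generators.
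\end{thm}

\begin{rem}\label{lambda}
(1) \, There is a $\Lambda$ of dimension $2^{\aleph_0}$, and it satisfies the hypothesis whenever $|k|\le2^{\aleph_0}$. Indeed, the Liouville numbers form a null set by the Borel--Cantelli lemma. So, for $a_0\in\Q$ and $a_1,\dots,a_n\in\Q^\times$, the set of $x\in\Z_p^n$ such that $a_0+\sum a_jx_j$ is zero or Liouville is null. By Mycielski's theorem \cite{myc}, there is a subset of $\Z_p$ of cardinality $2^{\aleph_0}$ such that no tuple of distinct elements of it lies in one of these countably many null sets. We let $\Lambda$ be the span of this subset and $1$.

(2) \, If $F=k(t)$ and $\Lambda=\Q$, some power of any object of rank one extends to ${\mathbb P}^1$ and is trivial. So $\cG_F$ has no quotient ${\mathbb G}_m$, and it is not free.
\end{rem}

We first record the immediate consequences.

\begin{cor}\label{cor1}
Assume the hypothesis of Theorem \ref{main}.
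\begin{enumerate}
\item[$(1)$] For a surjection $G'\to G$ of linear algebraic groups over $\ol K$, every surjection $\cG_F\to G$ lifts to a surjection $\cG_F\to G'$. In particular, every linear algebraic group is the monodromy group of an overconvergent isocrystal on a dense open subset of $X$.
\item[$(2)$] Let $|k|=2^{\aleph_0}$ $($resp. $|k|=\aleph_0)$ and fix an isomorphism $\ol K\cong\C$. Then $\cC(F)$ is tensor equivalent to the category of regular singular differential modules over $\C(x)$ $($resp. of those whose singular points lie in ${\mathbb P}^1(\ol\Q))$.
\end{enumerate}
\end{cor}

\begin{proof}
For (1), lift the images of the finitely many generators which act non-trivially. Then send finitely many further generators to elements which generate a dense subgroup of the kernel.

In the first case of (2), the complex Tannaka group is free on $2^{\aleph_0}$ generators \cite{wibmer2}. In the second case, enumerate $\ol\Q=\{z_1,z_2,\dots\}$. Any basis of $\pi_1(\C-\{z_1,\dots,z_n\})$ lifts to $\pi_1(\C-\{z_1,\dots,z_{n+1}\})$ in such a way that it forms a basis together with a loop around $z_{n+1}$. So, by \cite{deligne}, the complex Tannaka group is free on $\aleph_0$ generators.
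\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{crit}, it suffices to show that $\cG_F$ is $|k|$-admissible. The fields $\cE_{F,K}$ have cardinality $\kappa$, so there are at most $\kappa$ isomorphism classes of objects. Condition (1) of Definition \ref{adm} follows from Proposition \ref{finite} and the theorem of Harbater and Pop that $\Gamma_F$ is free of rank $|k|$. Conditions (2) and (3) are Propositions \ref{lifting} and \ref{exist}.

We prove (4). Let $F'/F$ be a finite Galois extension with group $H$ and curve $X'$. Let $B$ be the group of objects of rank one in $\cC(F')$. Then $B\otimes\Q$ embeds in $X^*(\cG_F^\circ)$. Taking exponents gives an $H$-equivariant map
\[
B\otimes\Q\longrightarrow\mathrm{Div}(X')\otimes(\Lambda/\Q).
\]
For $f\in F'^\times$ and $\alpha\in\Sigma$, it sends the pull-back of $d+\alpha\,dt/t$ by $f$ to $\mathrm{div}(f)\otimes\alpha$. So its image contains $(F'^\times/k^\times)\otimes(\Lambda/\Q)$.

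The module $F'^\times/k^\times$ contains a free $\Z[H]$-module of rank $|k|$. To see this, choose functions by transfinite induction. At each step take a free orbit in $X'(k)$ on which the earlier functions are units, and take a function with a simple zero at one point of this orbit which is a unit at the other points. Hence every irreducible $\Q[H]$-module has multiplicity at least $|k|\cdot\dim_\Q(\Lambda/\Q)=\kappa$.

We prove (5). The category $\cC(F)$ is closed under extensions, so
\[
H^1(\cG_F,E)=\varinjlim_UH^1_{\rm rig}(U,E),
\]
where $U$ runs over the sufficiently small affine open subsets of $X$. Each term is the cokernel of the connection, so this functor is right exact. Each term is also finite dimensional. Indeed, it injects into the $H^1$ of a finite \'etale cover on which $E$ has $\Sigma$-unipotent monodromy, and by Lemma \ref{canon} the latter injects into an algebraic de Rham cohomology group. For $U'\subseteq U$ we have the Gysin sequence
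\[
0\longrightarrow H^1_{\rm rig}(U,E)\longrightarrow H^1_{\rm rig}(U',E)\longrightarrow\bigoplus_{x\in U-U'}E_x\longrightarrow0.
\]
So the limit has dimension $|k|$ when $E\neq0$. This completes the proof.
\end{proof}

Finally we compare $\cC(F)$ with $\ell$-adic sheaves. For $\ell\ne p$, let $\cC_\ell(F)$ be the inductive limit of the categories of lisse $\ol\Q_\ell$-sheaves on the dense open subsets of $X$. Let $\cG_{F,\ell}$ be its Tannaka group.

\begin{cor}\label{cor2}
Assume the hypothesis of Theorem \ref{main} and $|k|\le2^{\aleph_0}$, and fix an isomorphism $\ol\Q_\ell\cong\ol K$.
\begin{enumerate}
\item[$(1)$] There is a tensor equivalence $\cC_\ell(F)\cong\cC(F)$ which is the natural one on objects with finite monodromy.
\item[$(2)$] Let $k=\ol\F_p$ and let $X_0$ be a model of $X$ over $\F_q$. Then the equivalence can be chosen so that, for every irreducible lisse sheaf $L_0$ with determinant of finite order on a dense open subset of $X_0$, it sends the pull-back of $L_0$ to $k$ to the isocrystal underlying the crystalline companion of $L_0$.
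\end{enumerate}
\end{cor}

\begin{proof}
(1) \, By Proposition \ref{unique}, it suffices to show that $\cG_{F,\ell}$ is $|k|$-admissible. A lisse sheaf factors through an extension of a finite group by the pro-$\ell$ fundamental group of a curve, which is finitely generated. So there are at most $\kappa$ objects. The group of components is $\Gamma_F$.

The fundamental group of an affine curve over $k$ is a projective profinite group. So its representations lift along $\SL_n\to\PGL_n$ and along the $n$-th power map of ${\mathbb G}_m$, which gives condition (2). For condition (3), repeat the proof of Proposition \ref{exist} with $l\neq p,\ell$, with $\Z_\ell[\mu_l]$ in place of $W$, and with pro-$\ell$ in place of pro-$p$ completion. Finiteness of inertia is not needed now, and the lift in claim 2 exists by projectivity. Conditions (4) and (5) are proved as in Theorem \ref{main}. We use \'etale cohomology, and we use the $\kappa$ characters of the quotient $\Z_\ell(1)$ of $\pi_1({\mathbb G}_m)$ in place of $\Sigma$.

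(2) \, For a dense open subset $U_0\subseteq X_0$, consider the maximal pro-semisimple quotients of the Tannaka groups of lisse sheaves and of overconvergent isocrystals with Frobenius structure on $U_0$. Drinfeld \cite{drinfeld} proved that their identity components are simply connected, and that there is an isomorphism between them over $\pi_1(U_0)$ which induces the companion correspondence. It is unique up to conjugation by the identity component. So these isomorphisms can be chosen compatibly along a cofinal decreasing sequence of $U_0$. Let $\Pi$ be the common limit, over $\ol K$, and let $\Pi'$ be the kernel of $\Pi\to\Gal(k/\F_q)$. The group $\Pi^\circ$ is a product of countably many simple groups, by \cite{lafforgue}.

Pull-back to $k$ gives homomorphisms $\cG_{F,\ell}\to\Pi'$ and $\cG_F\to\Pi'$. The second exists because an overconvergent isocrystal with Frobenius structure is quasi-unipotent (see \cite{kbook}). Both are the identity on the group of components $\Gamma_F$. We check that they are surjective.

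In both settings the geometric monodromy group is normal in the arithmetic one with commutative quotient (see \cite{crew} for isocrystals). So it contains $\Pi^\circ$. This settles the $\ell$-adic case. For isocrystals, we must also see that extending the base field from $\F_q$ to $k$ does not shrink the geometric monodromy group. After this extension, the socle and the maximal trivial subobject of an object are stable under $\Gal(k/\F_q)$. They descend, since their coordinates in a chart of the Grassmannian are invariant. So the new monodromy group is reductive and has the same invariants as the old one in every representation. Hence the two groups are equal.

By \eqref{prod}, both surjections identify $\Pi'$ with a quotient $R_J$, where $J$ is countable. By Proposition \ref{unique}, the identity of $\Pi'$ lifts to an isomorphism $\cG_{F,\ell}\cong\cG_F$. This gives the required equivalence.
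\end{proof}

\end{document}
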